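\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!70!black,citecolor=blue!70!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}
\newenvironment{proofofclaim}{\noindent\textsc{Proof of Claim:}}{\unskip\nobreak\hfill$\Diamond$\medskip}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\title{Induced Minors and Region Intersection Graphs\\ via Menger's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonnet and Hickingbotham proved that, for all $t$ and $g$, some $K_6^{(1)}$-induced-minor-free graph of girth at least $g$ is not a region intersection graph over any $K_t$-minor-free graph. We give a short proof that uses Menger's theorem in place of the Graph Minor Structure Theorem. Our graphs are explicit, have $O(gt^3)$ vertices, and also exclude a fixed planar graph as an induced minor.
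\end{abstract}

\section{Introduction}

Region intersection graphs, introduced by Lee~\cite{Lee17}, turn excluded minors into excluded induced minors.\footnote{See Section~\ref{sec:prelim} for definitions.} Lee showed that if $J$ is not a minor of $H$, then the 1-subdivision $J^{(1)}$ is not an induced minor of any region intersection graph over~$H$. A converse would make graph minor theory available for the study of induced-minor-free classes. Lokshtanov and, independently, McCarty asked for one (see~\cite{BH25}).

\begin{question}\label{q:main}
Given a graph $J$, is there an integer $t$ such that all $J$-induced-minor-free graphs are region intersection graphs over $K_t$-minor-free graphs?
\end{question}

Bonnet and Hickingbotham showed that the answer is no, even at large girth.

\begin{theorem}[\cite{BH25}]\label{thm:BH}
For all positive integers $t$ and $g$, some $K_6^{(1)}$-induced-minor-free graph of girth at least $g$ is not a region intersection graph over any $K_t$-minor-free graph.
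\end{theorem}

Their proof is the only one we know of. It attaches many parallel paths to a disjoint union of subdivided apex grids. It rules out $K_t$-minor-free hosts with the Graph Minor Structure Theorem~\cite{RS03} and a characterization of apex-minor-free classes~\cite{DMW17}. It rules out $K_6^{(1)}$ with a case analysis that converts an induced minor model into a $K_6$ minor of an auxiliary graph.

We give a different construction that needs none of these steps. The only result we use is Menger's theorem, and we obtain a little more.

\begin{theorem}\label{thm:main}
For all positive integers $t$ and $g$, there is a graph $G$ with $O(gt^3)$ vertices and girth at least $g$ such that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $G$ is $J^{(1)}$-induced-minor-free for every graph $J$ of minimum degree at least $5$, and
\item if $G$ is a region intersection graph over $H$, then $K_{t,t}$ is a minor of $H$.
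\end{enumerate}
\end{theorem}

Theorem~\ref{thm:BH} follows by taking $J=K_6$, since contracting a perfect matching of $K_{t,t}$ gives~$K_t$. Taking $J$ to be the icosahedron shows that Question~\ref{q:main} also fails for a planar excluded induced minor. The graphs of~\cite{BH25} do not show this, as they contain large subdivided grids as induced subgraphs.

From~\cite{BH25} we keep the idea of combining many apex-like vertices with \emph{Pohoata--Davies grids}~\cite{Davies22,Pohoata14}. Such a grid consists of disjoint paths together with \emph{column} vertices, each having one neighbor on every path. The new step is to break the paths, and to let consecutive bundles of paths communicate only through columns. In any host, Menger's theorem rejoins the bundles by $t$ disjoint paths. We cannot control how these paths are permuted, but for a $K_{t,t}$ minor this does not matter. In an induced minor model, on the other hand, each column is either deleted or lets at most two branch sets pass. Our analysis of these branch sets through intervals has a precursor in~\cite{BH25}, and columns serve as barriers in a similar way for the dense grids studied in~\cite{BC26,CMPR26}.

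\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and non-empty, and $[t]=\{1,\dots,t\}$. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. Two vertex sets are \emph{anti-complete} if they are disjoint and no edge joins them. The graph $J^{(1)}$ arises from $J$ by subdividing each edge once.

\subsection{Minors, induced minors, and region intersection graphs}\label{subsec:models}

A \emph{minor} of $G$ is obtained by deleting vertices and edges and contracting edges. For an \emph{induced minor}, edge deletions are not allowed. Thus $J$ is an induced minor of $G$ exactly when it has an \emph{induced model} in $G$: a family of disjoint connected \emph{branch sets} $X_u\subseteq V(G)$, for $u\in V(J)$, such that an edge joins distinct sets $X_u$ and $X_v$ if and only if $uv\in E(J)$.

In an induced model of $J^{(1)}$, we may assume as in~\cite{BH25} that the branch set of the vertex subdividing each edge $uv$ is a singleton $\{s_{uv}\}$. Indeed, inside that branch set take a shortest path $p_1\dots p_r$ from a vertex with a neighbor in $X_u$ to a vertex with a neighbor in $X_v$. Move $p_1,\dots,p_{r-1}$ to $X_u$, put $s_{uv}=p_r$, and discard the rest of the branch set. No moved vertex has a neighbor in $X_v$, so we still have an induced model.

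We call $G$ a \emph{region intersection graph} over the \emph{host} $H$ if one can assign to each $v\in V(G)$ a connected \emph{region} $R_v\subseteq V(H)$ so that distinct vertices of $G$ are adjacent exactly when their regions meet.

\subsection{Menger's theorem}

\begin{theorem}[\cite{Menger27}]\label{thm:menger}
Let $M$ and $M'$ be vertex sets of a graph. If every set of fewer than $t$ vertices is avoided by some path from $M$ to $M'$, then there are $t$ vertex-disjoint paths from $M$ to $M'$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

Fix $t$ and $g$, and let $L=g(t+1)$.

\medskip
\textbf{Construction of $G$.}
Every vertex will have an integer \emph{position}; see Figure~\ref{fig:G}. For all $i,j\in[t]$, take a path $P_{i,j}$ whose vertices have, in order, the positions
\[(i-1)L+1,\ (i-1)L+2,\ \dots,\ (i+1)L-1.\]
Let $m_{i,j}$ be its middle vertex, at position $iL$. For each $i\in[t]$, add a \emph{root} $a_i$ and join it to every $m_{i,j}$ by a path $a_i\,e_{i,j}\,m_{i,j}$, where the new vertices $a_i$ and $e_{i,j}$ have position $iL$. This gives a forest $F$ with one root in each component.

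For each $i\in[t-1]$, there are $t$ multiples $x$ of $g$ with $iL<x<(i+1)L$. For each of them, add a \emph{column} $c_x$: a vertex at position $x$ adjacent to all vertices of $F$ at position $x$. The resulting graph is $G$. It has $t^2(2L+1)=O(gt^3)$ vertices.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.48cm,y=0.5cm,v/.style={draw,circle,fill=white,inner sep=1.1pt}]
\foreach \i/\s in {1/1,2/-1,3/1}{
  \pgfmathtruncatemacro{\mi}{8*\i}
  \pgfmathtruncatemacro{\lo}{\mi-7}
  \pgfmathtruncatemacro{\hi}{\mi+7}
  \node[v,fill=black,label=right:{$a_{\i}$}] (a\i) at (\mi,6*\s) {};
  \foreach \j in {1,2,3}{
    \draw (\lo,\s*\j+0.5*\s) -- (\hi,\s*\j+0.5*\s);
    \foreach \x in {\lo,...,\hi}{\node[v] (p\i-\j-\x) at (\x,\s*\j+0.5*\s) {};}
    \node[v,fill=black] at (\mi,\s*\j+0.5*\s) {};
    \node[v] (e\i-\j) at (\mi+0.6*\j-1.8,4.8*\s) {};
    \draw (a\i) -- (e\i-\j) -- (p\i-\j-\mi);
  }
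}
\foreach \i/\k/\x in {1/2/10,1/2/12,1/2/14,2/3/18,2/3/20,2/3/22}{
  \node[v,fill=red] (c\x) at (\x,0) {};
  \foreach \j in {1,2,3}{
    \draw[red] (c\x) to[bend left=30] (p\i-\j-\x);
    \draw[red] (c\x) to[bend left=30] (p\k-\j-\x);
  }
}
\end{tikzpicture}
\caption{The graph $G$ for $t=3$ and $g=2$, with positions increasing from left to right. The columns and their edges are red. The roots and the vertices $m_{i,j}$ are filled in black.}
\label{fig:G}
\end{figure}

We record two properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The positions of adjacent vertices differ by at most $1$. The closed neighborhood of $c_x$ is exactly the set of vertices at position $x$.
\item\label{P2} A connected subset of $F$ containing no root has at most three neighbors in $F$. Indeed, it lies in some $V(P_{i,j})\cup\{e_{i,j}\}$, where $m_{i,j}$ has degree $3$ in $F$ and all other vertices have degree at most $2$ in $F$.
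\end{enumerate}

It remains to check the girth, (i), and (ii).

\begin{lemma}\label{lem:girth}
Every cycle of $G$ has length at least $2g$.
\end{lemma}

\begin{proof}
As $F$ is a forest, the cycle contains a column $c_x$. This column has at most one neighbor in each component of $F-\{a_1,\dots,a_t\}$, so the cycle also contains a root or a second column. The position of that vertex differs from $x$ by a non-zero multiple of $g$, and \ref{P1} gives the bound.
\end{proof}

\begin{lemma}\label{lem:imf}
If $J$ has minimum degree at least $5$, then $J^{(1)}$ is not an induced minor of $G$.
\end{lemma}

\begin{proof}
Suppose that $J^{(1)}$ has an induced model in $G$, with branch sets $X_u$ for $u\in V(J)$ and $\{s_{uv}\}$ for $uv\in E(J)$. Let $I_u$ be the set of positions of the vertices of $X_u$. By~\ref{P1}, it is an interval of integers. Call $x$ a \emph{barrier} if there is a column $c_x$ and it belongs to a branch set.

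\begin{claim}\label{clm:barrier}
A barrier $x$ lies in at most two of the intervals $I_u$. Moreover, if $uv\in E(J)$, then $x$ does not lie strictly between $I_u$ and $I_v$.
\end{claim}

\begin{proofofclaim}
If $x\in I_w$, then $X_w$ contains $c_x$ or a neighbor of $c_x$. So $w=u$ if $c_x\in X_u$, and $w\in\{u,v\}$ if $c_x=s_{uv}$. This proves the first statement.

Now suppose that $uv\in E(J)$ and $x$ lies strictly between $I_u$ and $I_v$. Since $X_u\cup\{s_{uv}\}\cup X_v$ is connected, $s_{uv}$ has position $x$. If $s_{uv}=c_x$, then its neighbors in $X_u$ have position $x$. Otherwise $c_x$ is a neighbor of $s_{uv}$ that belongs to a branch set, so $c_x\in X_u\cup X_v$. In both cases $x\in I_u\cup I_v$, a contradiction.
\end{proofofclaim}

Call $u\in V(J)$ \emph{free} if $I_u$ contains no barrier.

\begin{claim}\label{clm:free}
No two free vertices are adjacent in $J$.
\end{claim}

\begin{proofofclaim}
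Let $u$ be free. By~\ref{P1}, no column of the model lies in $X_u$ or has a neighbor in $X_u$. Thus $X_u$ and its five or more neighbors $s_{uv}$ all lie in $F$, and so $X_u$ contains a root by~\ref{P2}. If a neighbor $v$ of $u$ were also free, then $X_u\cup\{s_{uv}\}\cup X_v$ would be a connected subset of $F$ with two roots, which is impossible.
\end{proofofclaim}

Choose $u$ to be a free vertex if there is one, and otherwise a vertex minimizing $\max I_u$. Let $x$ be the largest barrier with $x\leq\max I_u$ and $y$ the smallest barrier with $y>\max I_u$, when these exist.

Let $v$ be any neighbor of $u$. By Claim~\ref{clm:free} and the choice of $u$, the interval $I_v$ contains a barrier. It does not lie entirely above $y$, by Claim~\ref{clm:barrier}. Nor does it lie entirely below $x$: this follows from Claim~\ref{clm:barrier} if $u$ is free (as then $x<\min I_u$), and from the choice of $u$ otherwise. Hence $I_v$ contains $x$ or $y$. Each barrier lies in at most two intervals, so $u$ has at most four neighbors, a contradiction.
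\end{proof}

\begin{lemma}\label{lem:host}
If $G$ is a region intersection graph over $H$, then $K_{t,t}$ is a minor of $H$.
\end{lemma}

\begin{proof}
Let $(R_v : v\in V(G))$ be the regions. Put $M_i=\{m_{i,1},\dots,m_{i,t}\}$ and $S=\{a_1,\dots,a_t\}\cup M_1\cup\dots\cup M_t$. The set $S$ is independent in $G$, so its regions are pairwise disjoint. For each $s\in S$, contract $R_s$ to a single vertex, again called $s$. Let $H'$ be the resulting minor of $H$. For $Y\subseteq V(G)\setminus S$, let $Y^*$ be the image of $\bigcup_{v\in Y}R_v$ in $H'$. By the definition of regions:
\begin{itemize}[nosep]
\item if $Y$ is connected in $G$, then $Y^*$ is connected in $H'$;
\item a vertex of $S$ lies in $Y^*$ if and only if it has a neighbor in $Y$ in the graph $G$;
\item if $Y$ and $Z$ are anti-complete in $G$, then $Y^*\cap Z^*\subseteq S$.
\end{itemize}
\smallskip
For $i\in[t-1]$, let $W_i$ be the set of vertices of $G$ with positions strictly between $iL$ and $(i+1)L$. Then $W_i^*\cap S=M_i\cup M_{i+1}$.

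\begin{claim}\label{clm:link}
There are $t$ vertex-disjoint paths from $M_i$ to $M_{i+1}$ in $H'[W_i^*]$.
\end{claim}

\begin{proofofclaim}
The set $W_i$ splits into three families of $t$ sets each: the half-paths $V(P_{i,j})\cap W_i$, the single columns, and the half-paths $V(P_{i+1,j})\cap W_i$. Two members of the same family are anti-complete and have no common neighbor in $S$, so their images are disjoint. Therefore any set $D$ of fewer than $t$ vertices of $H'$ misses the image of some member of each family. The union $Y$ of these three members is connected in $G$ and has neighbors in both $M_i$ and $M_{i+1}$. So $Y^*$ is a connected subset of $W_i^*\setminus D$ meeting $M_i$ and $M_{i+1}$, and Theorem~\ref{thm:menger} applies.
\end{proofofclaim}

The sets $W_1,\dots,W_{t-1}$ and the $t^2$ singletons $\{e_{i,j}\}$ are pairwise anti-complete, so their images are pairwise disjoint outside $S$. Since $|M_i|=|M_{i+1}|=t$, the paths of Claim~\ref{clm:link} match $M_i$ with $M_{i+1}$ and have no internal vertex in $S$. Concatenating them over all $i$ gives vertex-disjoint paths $Q_1,\dots,Q_t$ of $H'$, each containing exactly one vertex of every $M_i$ and no root. (For $t=1$, let $Q_1$ be the vertex $m_{1,1}$.)

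Finally, $\{e_{i,j}\}^*$ is connected and meets $S$ exactly in $\{a_i,m_{i,j}\}$, so it contains a path from $a_i$ to $m_{i,j}$. The interiors of these $t^2$ paths are pairwise disjoint and avoid both $S$ and $Q_1,\dots,Q_t$. Contracting each of $Q_1,\dots,Q_t$ to a vertex thus yields a subdivision of $K_{t,t}$, with $a_1,\dots,a_t$ as one side.
\end{proof}

Lemmas~\ref{lem:girth}, \ref{lem:imf} and~\ref{lem:host} prove Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:BH}.

\end{document}
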